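\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{A short proof of the strong form of Plessner's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be meromorphic on the unit disc. Gardiner and Manolaki showed that, at almost every boundary point where $f$ has no finite nontangential limit, the image of each Stolz angle meets almost every circle in infinite length, when multiplicities are counted. This paper deduces their result directly from Fatou's theorem for bounded harmonic functions. The proof needs no conformal mapping, does not appeal to the theorems of Privalov or Plessner, and treats holomorphic and meromorphic functions together.
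\end{abstract}

\section{Introduction}

\footnotetext{\noindent 2020 \textit{Mathematics Subject Classification} 30D40, 31A20.
\par\noindent\textit{Keywords:} meromorphic functions, nontangential limits, Plessner's theorem, Fatou's theorem, subharmonic functions.}
We write $\mathbb{D}$ for the open unit disc, $\mathbb{T}$ for its boundary, and $C_{w,r}$ for the circle of centre $w$ and radius $r$. Lebesgue measure in $n$ dimensions is denoted by $\lambda_n$, and arc length on $\mathbb{T}$ by $\lambda_1$. A Stolz angle at $\zeta\in\mathbb{T}$ is an open triangle in $\mathbb{D}$ having $\zeta$ as a vertex and the line through $0$ and $\zeta$ as an axis of symmetry. Our starting point is the following classical dichotomy (see \cite{Ple}, or Chapter VI of \cite{GM}).

\bigskip

\noindent\textbf{Theorem A (Plessner) }\textit{If $f$ is meromorphic on $\mathbb{D}$, then $\lambda_1$-almost every $\zeta\in\mathbb{T}$ has one of these properties:\newline
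(i) $f$ has a finite nontangential limit at $\zeta$;\newline
(ii) $f$ maps each Stolz angle at $\zeta$ onto a dense subset of the Riemann sphere.}

\bigskip

Collingwood asked whether the images in (ii) can be required to have complements of zero area, and Ivrii \cite{Iv} has recently shown that they cannot. When multiplicities are counted, however, the images are very large. This is the content of the main theorem of Gardiner and Manolaki \cite{GaMa}, which also strengthens a theorem of Spencer \cite{Spe} on area integrals.

\begin{theorem}[Gardiner and Manolaki]
\label{main}If $f$ is meromorphic on $\mathbb{D}$, then $\lambda_1$-almost every $\zeta\in\mathbb{T}$ has one of these properties:\newline
(i) $f$ has a finite nontangential limit at $\zeta$;\newline
(ii) for $\lambda_3$-almost every $(w,r)\in\mathbb{C}\times(0,\infty)$ and every Stolz angle $S$ at $\zeta$,
\begin{equation}
\int_{S\cap f^{-1}(C_{w,r})}|f'(z)|\,|dz|=\infty . \label{length}
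\end{equation}
\end{theorem}

The proof in \cite{GaMa} uses points of density to construct a sawtooth region on which $\log^+(|f-w|/r)$ has a harmonic majorant. It then transfers boundary limits between that region and the disc by conformal mapping, a step which rests on the F. and M. Riesz theorem for rectifiable curves, and it ends by invoking Privalov's theorem on nontangentially bounded functions. Poles require a further argument with Blaschke products. Our purpose is to give a shorter proof, in which the only result assumed about the existence of boundary limits is the most basic one (see Chapter I of \cite{GM}).

\bigskip

\noindent\textbf{Theorem B (Fatou) }\textit{A bounded harmonic function on $\mathbb{D}$ has a nontangential limit at $\lambda_1$-almost every point of $\mathbb{T}$. For the Poisson integral of a bounded Borel function $\psi$, this limit equals $\psi$ almost everywhere.}

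\bigskip

We replace the sawtooth region by a set $\{\omega<1\}$, where $\omega$ is a Poisson integral. The key observation is that a harmonic function on this set with values in $[0,1]$ differs by at most $\omega$ from a bounded harmonic function on the whole disc, to which Theorem B applies. We also treat the integral in (\ref{length}) as an average of counting functions. Its measurability then follows at once from Rouch\'{e}'s theorem, and Jensen's formula takes the place of Green's identity on level curves.

Several ingredients come from earlier work. We keep from \cite{GaMa} the reduction to one circle, the interpretation of length as a Riesz measure, and the use of Tonelli's theorem and a Green potential to produce a harmonic majorant. The averaging of Jensen's formula is the device behind H. Cartan's identity, and writing $f$ as a quotient of bounded functions goes back to F. and R. Nevanlinna (see \cite{Hay}). Lemma \ref{local} below is a version of classical results of Luzin and Privalov. Its proof adapts Calder\'{o}n's idea \cite{Cal} of bounding an error by the Poisson integral of a characteristic function. Such Poisson integrals have also been used for localization in \cite{Mer}, and their sublevel sets are studied by conformal mapping in Section 5 of \cite{Ng}. For harmonic functions, the connection between integrals over level sets and nontangential limits was investigated probabilistically by Brossard \cite{Br}.

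Section 2 contains the whole proof of Theorem \ref{main}. In Section 3 we note that the same argument allows circles to be replaced by any compact set of positive capacity.

\section{Proof of Theorem \protect\ref{main}}

Given a Borel set $E\subset\mathbb{T}$ and a number $c>1$, let
\begin{equation}
\omega(z)=\frac{c}{2\pi}\int_{\mathbb{T}\setminus E}\frac{1-|z|^2}{|\zeta-z|^2}\,d\lambda_1(\zeta),
\qquad \Omega=\{z\in\mathbb{D}:\omega(z)<1\}. \label{omega}
\end{equation}
By Theorem B, the nontangential limit of $\omega$ is $0$ almost everywhere on $E$ and $c$ almost everywhere on $\mathbb{T}\setminus E$. So, for almost every $\zeta\in E$, the open set $\Omega$ contains the part of each Stolz angle at $\zeta$ that is sufficiently near $\zeta$. In particular, $\Omega\neq\emptyset$ if $\lambda_1(E)>0$. The components of $\Omega$ are simply connected, because the maximum principle gives $\omega<1$ inside any Jordan curve that lies in $\Omega$.

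\begin{lemma}
\label{local}Let $g$ be holomorphic on $\Omega$, with $|g|\leq1$.\newline
(a) The function $g$ has a nontangential limit at almost every point of $E$.\newline
(b) If this limit is $0$ almost everywhere on $E$, then $g\equiv0$ on $\Omega$.
\end{lemma}

\begin{proof}
For a continuous subharmonic function $s\leq1$ on $\Omega$, we put
\begin{equation*}
[s]=(s-\omega)^+\ \text{ on }\Omega,\qquad [s]=0\ \text{ on }\mathbb{D}\setminus\Omega .
\end{equation*}
Since $0\leq[s]\leq(1-\omega)^+$, this function is continuous on $\mathbb{D}$. It is subharmonic on $\Omega$, and the submean inequality is trivial at the remaining points, so it is subharmonic on $\mathbb{D}$.

(a) Let $v$ be $(1+\operatorname{Re}g)/2$ or $(1+\operatorname{Im}g)/2$. Since $0\leq v\leq1$, we have $[v]\leq1-[1-v]$ on $\mathbb{D}$. The left side is subharmonic and the right side is superharmonic, so there is a harmonic function $U$ on $\mathbb{D}$ between them. (Take the increasing limit, as $\rho\to1-$, of the Poisson integrals of $[v]$ in the discs $\{|z|<\rho\}$.) Thus $0\leq U\leq1$, and
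\begin{equation*}
v-\omega\leq U\leq v+\omega\quad\text{on }\Omega .
\end{equation*}
By Theorem B, at almost every point of $E$ the function $U$ has a nontangential limit and $\omega$ has nontangential limit $0$. Hence $v$ has a nontangential limit there.

(b) Let $s=|g|^{1/m}$, where $m\in\mathbb{N}$. The radial limit of $[s]$ is $0$ almost everywhere on $E$ by hypothesis, and almost everywhere on $\mathbb{T}\setminus E$ because $c>1$. By bounded convergence, the mean of $[s]$ over $C_{0,\rho}$ tends to $0$ as $\rho\to1-$. This mean is nondecreasing in $\rho$ and $[s]\geq0$, so $[s]\equiv0$. Therefore $|g|\leq\omega^m$ on $\Omega$, and we let $m\to\infty$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \protect\ref{main}]
Constant functions satisfy (i), so let $f$ be nonconstant. For an open set $V\subset\mathbb{D}$, let $n(b,V)$ be the number of solutions of $f=b$ in $V$, counted with multiplicity. Apart from countably many points, $V\cap f^{-1}(C_{w,r})$ is a countable disjoint union of smooth arcs on which $f$ is injective. Changing variables on each arc, we get
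\begin{equation}
\int_{V\cap f^{-1}(C_{w,r})}|f'(z)|\,|dz|=r\int_{\mathbb{T}}n(w+ra,V)\,d\lambda_1(a). \label{count}
\end{equation}
For integers $j\geq2$, let $S_j=\{\rho e^{i\theta}:j|\theta|<1-\rho<1/j\}$ and
\begin{equation*}
L_j(\zeta,w,r)=\int_{\mathbb{T}}n(w+ra,\zeta S_j)\,d\lambda_1(a)\qquad(\zeta\in\mathbb{T},\ w\in\mathbb{C},\ r>0).
\end{equation*}
The number $n(b,\zeta S_j)$ counts the zeros of $z\mapsto f(\zeta z)-b$ in the fixed open set $S_j$, so it is lower semicontinuous in $(\zeta,b)$ by Rouch\'{e}'s theorem. Hence $L_j$ is a Borel function. The set $F$ of points at which (i) holds is also Borel, by the Cauchy criterion. We claim that, for every choice of $j$, $w$ and $r$, the set
\begin{equation*}
E=\{\zeta\in\mathbb{T}\setminus F:L_j(\zeta,w,r)\leq j\}
\end{equation*}
has measure zero.

The theorem follows from this claim. Indeed, Fubini's theorem then shows that, for almost every $\zeta\in\mathbb{T}\setminus F$, almost every pair $(w,r)$ satisfies $L_j(\zeta,w,r)>j$ for all $j$. Any Stolz angle at $\zeta$ contains $\zeta S_j$ for all large $j$, so (\ref{count}) yields (\ref{length}).

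To prove the claim, we use Weierstrass' theorem to write $(f-w)/r=f_1/f_2$, where $f_1$ and $f_2$ are holomorphic on $\mathbb{D}$ and have no common zeros. The function $u=\log\max\{|f_1|,|f_2|\}$ is continuous and subharmonic, so its distributional Laplacian $\mu=\Delta u$ is a measure that is finite on compact subsets of $\mathbb{D}$. Jensen's formula for a linear polynomial gives
\begin{equation*}
u=\frac{1}{2\pi}\int_{\mathbb{T}}\log|f_1-af_2|\,d\lambda_1(a),
\end{equation*}
and the measure $(2\pi)^{-1}\Delta\log|f_1-af_2|$ counts the solutions of $f=w+ra$. Hence
\begin{equation}
\mu(V)=\int_{\mathbb{T}}n(w+ra,V)\,d\lambda_1(a)\qquad(V\subset\mathbb{D}\text{ open}). \label{mu}
\end{equation}
(Fubini's theorem lets us take the Laplacian under the integral sign: since $\log|f_1-af_2|\leq u+\log2$, its modulus has mean at most $|u|+2\log2$ over $a\in\mathbb{T}$.) In particular,
\begin{equation}
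\mu(\zeta S_j)\leq j\qquad(\zeta\in E). \label{bound}
\end{equation}

Now define $\omega$ and $\Omega$ by (\ref{omega}), with $c=8\pi j$. Let $z$ belong to $\Omega'=\Omega\cap\{|z|>1-1/j\}$, and put $t=1-|z|$. The set $I(z)=\{\zeta\in\mathbb{T}:z\in\zeta S_j\}$ is an arc of length $2t/j$ on which $|\zeta-z|\leq2t$. Thus
\begin{equation*}
1>\omega(z)\geq4j\cdot\frac{t}{(2t)^2}\,\lambda_1(I(z)\setminus E)=\frac{j}{t}\,\lambda_1(I(z)\setminus E),
\end{equation*}
and so $\lambda_1(I(z)\cap E)\geq t/j$. By Tonelli's theorem and (\ref{bound}),
\begin{equation*}
\int_{\Omega'}(1-|z|)\,d\mu(z)\leq j\int_{\Omega'}\lambda_1(I(z)\cap E)\,d\mu(z)\leq j\int_E\mu(\zeta S_j)\,d\lambda_1(\zeta)\leq2\pi j^2 .
\end{equation*}
Since also $\mu(\Omega\setminus\Omega')<\infty$, the nonnegative Green potential
\begin{equation*}
p(z)=\frac{1}{2\pi}\int_\Omega\log\left|\frac{1-\overline{\xi}z}{z-\xi}\right|d\mu(\xi)
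\end{equation*}
satisfies $\int_{\mathbb{D}}p\,d\lambda_2=\frac14\int_\Omega(1-|\xi|^2)\,d\mu(\xi)<\infty$, and $\Delta p=-\mu$ on $\Omega$. By Weyl's lemma, $u+p$ agrees almost everywhere on $\Omega$ with a harmonic function $h$. By continuity, $h\geq u$ throughout $\Omega$.

As the components of $\Omega$ are simply connected, $h$ is the real part of a holomorphic function $\phi$ on $\Omega$. The functions $g_k=f_ke^{-\phi}$ satisfy
\begin{equation*}
|g_1|\leq1,\qquad|g_2|\leq1,\qquad f=w+rg_1/g_2\qquad\text{on }\Omega .
\end{equation*}
By Lemma \ref{local}(a), both have nontangential limits at almost every point of $E$. At any such point the limit of $g_2$ must be $0$, because $E\cap F=\emptyset$. Lemma \ref{local}(b) now shows that $g_2$, and hence $f_2$, vanishes on the open set $\Omega$. The zeros of $f_2$ are isolated, so $\Omega$ is empty. Therefore $\lambda_1(E)=0$, as claimed.
\end{proof}

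\bigskip

\noindent\textbf{Remark }The claim holds for every $(w,r)$, so we also obtain the variant noted in \cite{GaMa}, in which (\ref{length}) is required for all circles in a prescribed countable family. Further, condition (ii) of Theorem \ref{main} forces $f(S)$ to meet every disc, so the argument includes a proof of Theorem A.

\section{Application to sets of positive capacity}

The construction of $g_1$ and $g_2$ depended on arc length only through its logarithmic potential. We can therefore count values with respect to other measures.

\begin{theorem}
\label{cap}Let $\nu$ be a compactly supported probability measure on $\mathbb{C}$ such that $q(z)=\int\log|z-a|\,d\nu(a)$ is bounded below. If $f$ is meromorphic on $\mathbb{D}$, then $\lambda_1$-almost every $\zeta\in\mathbb{T}$ has one of these properties:\newline
(i) $f$ has a finite nontangential limit at $\zeta$;\newline
(ii) $\int n(a,S)\,d\nu(a)=\infty$ for every Stolz angle $S$ at $\zeta$.
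\end{theorem}

\begin{proof}
Let $f=f_1/f_2$ be nonconstant, where $f_1$ and $f_2$ are holomorphic without common zeros, and let $u=\int\log|f_1-af_2|\,d\nu(a)$. There is a constant $M$ such that $|q(z)-\log^+|z||\leq M$ on $\mathbb{C}$, so the subharmonic function $u$ differs from $\log\max\{|f_1|,|f_2|\}$ by at most $M$. As in (\ref{mu}), the measure $\mu=\Delta u$ satisfies $\mu(V)=2\pi\int n(a,V)\,d\nu(a)$ for open sets $V$. It is thus enough to show that each of the Borel sets $E=\{\zeta\in\mathbb{T}\setminus F:\mu(\zeta S_j)\leq j\}$ is null. The argument following (\ref{bound}) gives a harmonic function $h$ on $\Omega$ with $h\geq u$ almost everywhere. Then $h+M\geq\log\max\{|f_1|,|f_2|\}$ on $\Omega$, and the last paragraph of the proof of Theorem \ref{main} applies with $h+M$ in place of $h$ and $(w,r)=(0,1)$.
\end{proof}

\bigskip

If $K$ is a compact set of positive logarithmic capacity and $\nu$ is its equilibrium measure, then $q\geq\log\operatorname{cap}K$ on $\mathbb{C}$, by Frostman's theorem (Theorem 3.3.4 of \cite{Ran}). Hence, at almost every point $\zeta$ where (i) fails, $f(S)$ meets $K$ for every Stolz angle $S$ at $\zeta$. For holomorphic $f$ this is Corollary 8.2 of \cite{Iv}, which is proved there by conformal mapping of a sawtooth region.

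\end{document}
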